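\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\def\Pb{\mathbb{P}}
\def\Eb{\mathbb{E}}
\def\Rb{\mathbb{R}}
\def\Zb{\mathbb{Z}}
\def\Pr{\mathbf{P}}
\def\Er{\mathbf{E}}
\def\Hc{\mathcal{H}}
\def\Fc{\mathcal{F}}
\def\d{\mathrm{d}}
\def\ind{\mathbf{1}}
\def\ee{\mathbf{e}}
\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cly}[lem]{Corollary}
\numberwithin{equation}{section}
\title{A short proof of the escape regimes of biased random walks\\ on Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bowditch's limit theorems for the sub-ballistic biased random walk on a subcritical Galton-Watson tree conditioned to survive. The analysis of deep traps is replaced by an elementary inequality for the Laplace transform of an excursion time, from which convergence follows by monotonicity. One argument covers all three regimes, and it extends to supercritical trees whose offspring law has only a finite mean. We also show that the functional limit theorem for the hitting times, which holds in the $M_1$ topology, is false in the $J_1$ topology.
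\end{abstract}

{\let\thefootnote\relax\footnotetext{\textit{MSC2020 subject classifications:} Primary 60K37, 60F05; secondary 60E07, 60J80.}}

\section{Introduction}
This paper concerns the rate at which a biased random walk leaves the root of a Galton-Watson (GW) tree when dead ends reduce its speed to zero. On supercritical trees this slowing was found by Lyons, Pemantle and Peres \cite{lpp96}. For offspring laws of finite variance, Ben Arous, Fribergh, Gantert and Hammond \cite{bfgh} showed that the rescaled hitting times converge along geometric subsequences. Bowditch \cite{bo18} established three escape regimes on subcritical trees conditioned to survive, and extended \cite{bfgh} to offspring laws attracted to a stable law. Our aim is to derive these limit theorems from a single inequality.

Let $\xi$ have the offspring law $(p_k)_{k\geq0}$, with generating function $f$ and mean $\mu$. We assume that $p_0>0$ and $p_0+p_1<1$, since otherwise there are no dead ends. For a vertex $x$ of a tree with root $\rho$, write $|x|$ for its generation and $d_x$ for its number of children. Fix $\beta>1$. The $\beta$-biased walk $(X_m)_{m\geq0}$ starts at $\rho$. From $x\neq\rho$ it moves to the parent with probability $1/(1+\beta d_x)$ and to each child with probability $\beta/(1+\beta d_x)$; from $\rho$ it moves to a uniform child. We use $\Pr$ for the law of the tree and $\Pb$ for the annealed law of the tree and the walk.

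When $\mu<1$, the tree conditioned to survive has the following description \cite{ke,ja}. There is one infinite path $\rho=\rho_0,\rho_1,\dots$, the \emph{backbone}. The vertex $\rho_i$ has $\xi^*_i-1$ further children, its \emph{buds}, where the $\xi_i^*$ are independent copies of the size-biased variable $\xi^*$ with $\Pr(\xi^*=k)=kp_k/\mu$. Each bud is the root of an independent $f$-GW tree, called a \emph{trap}. A backbone vertex and its traps form a \emph{branch}. When $\mu>1$, the backbone is the tree of vertices with infinitely many descendants, and we write $q$ for the extinction probability. In both cases $\Delta_n$ is the first time at which $X$ visits a backbone vertex of generation $n$, and
\[
\gamma=\frac{\log(1/\mu)}{\log\beta}\quad\text{if }\mu<1,\qquad\qquad \gamma=\frac{\log(1/f'(q))}{\log\beta}\quad\text{if }\mu>1.
\]

The proofs in \cite{bfgh,bo18} single out the large traps, and show that they are far apart and that the others are negligible. They then rebuild a deep trap from its deepest vertex, follow the excursions from that vertex, and conclude with a limit theorem for triangular arrays. With infinite variance, the joint law of the number and heights of the traps in a branch must also be controlled. We use none of these steps. Let $1-u_T(s)$ be the Laplace transform of the duration of an excursion into a finite tree $T$, and let $T_1,\dots,T_d$ be the subtrees rooted in its first generation. We prove, by induction, that
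\begin{equation}\label{key}
u_T(s)\leq 2s+\sum_{i=1}^d u_{T_i}(\beta s).
\end{equation}
For a GW tree with $\mu<1<\beta\mu$, this makes $\mu^{-k}\Er[1-\exp(-\ell u_T(s\beta^{-k}))]$ decreasing in $k$ up to summable errors, for any $s,\ell>0$. The sequence therefore converges, and this is all we need to know about deep traps beyond a lower bound on the limit. The argument is modelled on the classical fact that the probability of surviving $k$ generations, divided by $\mu^k$, decreases in $k$ (see \cite{lpp95}). We have not found (\ref{key}) in the literature.

The passage from one branch to the hitting times rests on a known idea: condition on the underlying walk and apply a law of large numbers to its local times. It has been used for trap models by Fontes and Mathieu \cite{fm} and by \v{C}ern\'y and Wassmer \cite{cw}. The closest result is Theorem 1 of Bowditch \cite{bo21}, which takes as its hypothesis an asymptotic for Laplace transforms of the kind that we obtain from (\ref{key}). We give a direct version of this step. On the supercritical tree we also use the super-regeneration times of \cite{bfgh}.

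\section{Main theorems and outline of the proof}\label{stmnt}
We keep the names given in \cite{bo18} to the three subcritical regimes. The letters stand for finite or infinite variance and finite or infinite mean excursion time.

\begin{dfn}
Suppose that $\mu<1$. We are in
\begin{itemize}
\item IVFE if $\beta\mu<1$ and $\xi$ is in the domain of attraction of a stable law of index $\alpha\in(1,2)$;
\item FVIE if $\beta\mu>1$ and $\xi$ has finite variance;
\item IVIE if $\beta\mu>1$ and $\xi$ is in the domain of attraction of a stable law of index $\alpha\in(1,2)$.
\end{itemize}
\end{dfn}

In FVIE put $\kappa=1$ and $a_n=n$. In the other two regimes put $\kappa=\alpha-1$. The tail of $\xi^*$ then varies regularly with index $-\kappa$, and we choose $a_n>0$ with $n\Pr(\xi^*\geq xa_n)\to x^{-\kappa}$ for every $x>0$. Set
\[
r_n=a_n^{1/(\gamma\wedge1)},\qquad b_m=\max\{n:r_n\leq m\},\qquad \nu=\kappa(\gamma\wedge1).
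\]
Then $r_n$ varies regularly with index $1/\nu>1$. In IVFE, FVIE and IVIE respectively, $r_n$ equals $a_n$, $n^{1/\gamma}$ and $a_n^{1/\gamma}$, while $\nu$ equals $\alpha-1$, $\gamma$ and $\gamma(\alpha-1)$. Let $S_n$ be the total number of steps that the walk ever takes inside the branches at $\rho_0,\dots,\rho_{n-1}$.

\begin{thm}\label{ivfe}
In IVFE, let $R$ be the stable subordinator with $\Eb[e^{-sR_v}]=\exp(-C_{\alpha,\beta,\mu}\,vs^{\alpha-1})$, where
\begin{equation}\label{Cval}
C_{\alpha,\beta,\mu}=\frac{\pi(\alpha-1)}{\sin(\pi(\alpha-1))}\left(\frac{2\beta}{(\beta-1)(1-\beta\mu)}\right)^{\alpha-1}.
\end{equation}
Under $\Pb$, the processes $(\Delta_{\lfloor nv\rfloor}/a_n)_{v\geq0}$ converge weakly to $R$ in the Skorohod $M_1$ topology on $D([0,\infty),\Rb)$. They are not tight in the $J_1$ topology, but $(S_{\lfloor nv\rfloor}/a_n)_{v\geq0}$ converges to $R$ in that topology.
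\end{thm}

\begin{thm}\label{fvie}
In FVIE, let $t>0$ and $n_k=\lfloor t\mu^{-k}\rfloor$. Under $\Pb$, the variables $\Delta_{n_k}/n_k^{1/\gamma}$ converge in distribution to an infinitely divisible law.
\end{thm}

\begin{thm}\label{ivie}
In IVIE, let $t>0$ and let $n_k$ satisfy $a_{n_k}\sim t\mu^{-k}$. Under $\Pb$, the variables $\Delta_{n_k}/a_{n_k}^{1/\gamma}$ converge in distribution to an infinitely divisible law.
\end{thm}

As in \cite{bo18}, a sequence $(\zeta_n)$ is called tight on $(0,\infty)$ if $\limsup_n\Pb(\zeta_n\notin[A^{-1},A])\to0$ as $A\to\infty$.

\begin{thm}\label{tight}
In each of the three regimes, $(\Delta_n/r_n)$ and $(|X_m|/b_m)$ are tight on $(0,\infty)$, and $\Pb$-a.s.
\[\lim_{m\to\infty}\frac{\log|X_m|}{\log m}=\nu.\]
\end{thm}

These are Theorems 1--4 of \cite{bo18}, with two corrections to Theorem 1. (Our comparisons are with the arXiv version of May 2016.) First, the convergence of the hitting times is stated there in the $J_1$ topology, which Theorem \ref{ivfe} shows to be impossible. The obstruction is that the walk can return to a large branch after reaching a new level; it is discussed for randomly trapped walks in \cite{bo21}. Second, the mean excursion time $2/(1-\beta\mu)$ appears inverted in the constant displayed there. The value (\ref{Cval}) agrees with the L\'evy spectral function found in Section 6 of \cite{bo18}.

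The method also applies to the supercritical tree, with no assumption beyond a finite mean.

\begin{thm}\label{super}
Suppose that $1<\mu<\infty$ and $\beta f'(q)>1$, and condition the tree to survive. For $t>0$ and $n_k=\lfloor tf'(q)^{-k}\rfloor$, the variables $\Delta_{n_k}/n_k^{1/\gamma}$ converge in distribution under $\Pb$ to an infinitely divisible law. The sequences $(\Delta_n/n^{1/\gamma})$ and $(|X_m|/m^\gamma)$ are tight on $(0,\infty)$, and $\log|X_m|/\log m\to\gamma$ $\Pb$-a.s.
\end{thm}

We identify this last limit by its Laplace exponent. We do not rederive the series for its L\'evy measure given in \cite{bfgh}, to which Theorem 5 of \cite{bo18} refers.

Section \ref{traps} proves (\ref{key}) and finds the asymptotics for one trap. Section \ref{branches} computes the Laplace transform of the time spent in the branches, given the walk on the backbone. Theorems \ref{ivfe}--\ref{ivie} follow from the ergodic theorem in Section \ref{conv}. Theorem \ref{tight} is proved in Section \ref{tght} and Theorem \ref{super} in Section \ref{suptree}. Only classical results are quoted, and none is taken from \cite{bfgh,bo18,bo21}.

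The letters $c,C$ denote positive constants that may change from line to line, and $x\asymp y$ means $cy\leq x\leq Cy$. We often use that a non-decreasing concave function $F$ on $[0,\infty)$ with $F(0)=0$ is subadditive and satisfies
\begin{equation}\label{concave}
(1\wedge\lambda)F(x)\leq F(\lambda x)\leq(1\vee\lambda)F(x),\qquad \lambda,x\geq0.
\end{equation}

\section{Excursion times in traps}\label{traps}
Let $T$ be a finite rooted tree, and give its root a parent. Let $\tau_T$ be the number of steps in an excursion of the biased walk from this parent into $T$, counting the first and last steps, and put
\[u_T(s)=1-E[e^{-s\tau_T}],\qquad \phi(x)=\frac{\beta x}{1+\beta x}.\]
Let $T_1,\dots,T_d$ be the subtrees rooted at the children of the root. Between its first and last steps, the walk makes a geometric number of excursions into these subtrees. Hence
\begin{equation}\label{rec}
1-u_T(s)=\frac{e^{-2s}}{1+\beta d}\sum_{j\geq0}\left(\frac{\beta\sum_i(1-u_{T_i}(s))}{1+\beta d}\right)^j=\frac{e^{-2s}}{1+\beta\sum_iu_{T_i}(s)}.
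\end{equation}

\begin{lem}\label{keylem}
For every finite tree $T$ and every $s\geq0$, the inequality (\ref{key}) holds and $\phi(u_T(s))\leq u_T(\beta s)$.
\end{lem}
\begin{proof}
We use induction on the height; for a single vertex the sums below are empty. Put $z=\sum_iu_{T_i}(\beta s)$. By (\ref{rec}), the subadditivity of $\phi$ and the induction hypothesis,
\[u_T(s)\leq2s+\phi\Big(\sum_iu_{T_i}(s)\Big)\leq2s+\sum_i\phi(u_{T_i}(s))\leq2s+z,\]
which is (\ref{key}). Using this and then (\ref{rec}) at $\beta s$,
\[1+\beta u_T(s)\leq1+2\beta s+\beta z\leq e^{2\beta s}(1+\beta z)=\frac1{1-u_T(\beta s)}.\]
This rearranges to $\phi(u_T(s))\leq u_T(\beta s)$.
\end{proof}

Now let $T$ be a GW tree with $0<\mu<1$ and $\Er[\xi\log^+\xi]<\infty$, as is the case in all three regimes. By \cite[Theorem B]{lpp95}, its height $\Hc(T)$ satisfies
\begin{equation}\label{height}
c\mu^k\leq\Pr(\Hc(T)\geq k)\leq\mu^k,\qquad k\geq0.
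\end{equation}
For $s,\ell\geq0$ define
\[h(s,\ell)=\Er\big[1-e^{-\ell u_T(s)}\big].\]
This function is non-decreasing and concave in each variable, and vanishes when either variable does.

\begin{prp}\label{trap}
Let $\ell>0$.
\begin{enumerate}
\item If $\beta\mu<1$, then $h(s,\ell)\sim2s\ell/(1-\beta\mu)$ as $s\to0$.
\item If $\beta\mu>1$, then for every $s>0$ the limit
\[\Lambda(s,\ell)=\lim_{k\to\infty}\mu^{-k}h(s\beta^{-k},\ell)\]
exists in $(0,\infty)$, and $\Lambda(s/\beta,\ell)=\mu\Lambda(s,\ell)$.
\end{enumerate}
\end{prp}
\begin{proof}
Differentiating (\ref{rec}) at $0$ gives $E[\tau_T]=2+\beta\sum_iE[\tau_{T_i}]$, so $E[\tau_T]=2\sum_{x\in T}\beta^{|x|}$. If $\beta\mu<1$, this has mean $2/(1-\beta\mu)$ under $\Pr$. As $s\to0$, the ratio $(1-e^{-\ell u_T(s)})/s$ tends to $\ell E[\tau_T]$ and is bounded by it. The first statement follows by dominated convergence.

Suppose that $\beta\mu>1$. Apply the subadditive function $x\mapsto1-e^{-\ell x}$ to (\ref{key}) and take expectations:
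\[h(s,\ell)\leq2s\ell+\mu h(\beta s,\ell).\]
Thus $x_k=\mu^{-k}h(s\beta^{-k},\ell)$ satisfies $0\leq x_k\leq x_{k-1}+2s\ell(\beta\mu)^{-k}$. The errors are summable, so $x_k$ has a finite limit. Shifting $k$ by one gives the scaling relation.

It remains to see that the limit is positive. By (\ref{rec}), $1/u_T\leq1+1/(\beta u_{T_i})$ for each $i$. If $\Hc(T)\geq k$, iterate this along a line of descent to a vertex of generation $k$. The subtree $T'$ rooted there satisfies $u_{T'}(s\beta^{-k})\geq1-e^{-2s\beta^{-k}}\geq\beta^{-k}(1-e^{-2s})$, and so
\[\frac1{u_T(s\beta^{-k})}\leq\frac{\beta}{\beta-1}+\frac1{1-e^{-2s}}.\]
By (\ref{height}), $x_k$ is bounded away from $0$.
\end{proof}

We say that $n\to\infty$ \emph{admissibly} if $n$ runs through all integers in IVFE, or through a sequence $n_k$ with $a_{n_k}\sim t\mu^{-k}$ in FVIE and IVIE. Put
\[G(s,\ell)=\frac{2s\ell}{1-\beta\mu}\quad\text{in IVFE},\qquad\qquad G(s,\ell)=t\Lambda(st^{-1/\gamma},\ell)\quad\text{in FVIE and IVIE}.\]
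In both cases $G(s,\ell)\downarrow0$ as $s\downarrow0$.

\begin{cly}\label{trapcly}
For $s,\ell>0$ we have $a_nh(s/r_n,\ell)\to G(s,\ell)$ as $n\to\infty$ admissibly. Also $h(1/r_n,1)\asymp1/a_n$ over all $n\geq1$.
\end{cly}
\begin{proof}
In IVFE both claims follow at once from Proposition \ref{trap}. Otherwise $r_{n_k}\sim t^{1/\gamma}\beta^k$, because $\beta^\gamma=1/\mu$. By (\ref{concave}), $h(s/r_{n_k},\ell)\sim h(st^{-1/\gamma}\beta^{-k},\ell)$, which gives the limit. Finally, $h(\beta^{-k},1)\asymp\beta^{-\gamma k}$, so $h(s,1)\asymp s^\gamma$ on $(0,1]$ by monotonicity.
\end{proof}

\section{Time spent in branches}\label{branches}
We equip the walk with an auxiliary clock which runs only on the backbone. From a backbone vertex the walk jumps to each child at rate $1$ and to the parent, if there is one, at rate $1/\beta$. Steps from all other vertices take no clock time. The sequence of vertices visited is still $X$, and $\Delta_n$ and $S_n$ still count steps.

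Let $Y$ be the position on the backbone as a function of clock time. Since traps are finite, $Y$ is the Markov chain on $\{0,1,\dots\}$ that jumps up at rate $1$ and down at rate $1/\beta$, and it is independent of the tree. Let $J_n$ be the number of jumps it makes to reach $n$. By comparison with the biased walk on $\Zb$,
\begin{equation}\label{back}
\Eb[J_n]\leq Cn,\qquad\Pb(Y\text{ visits level }n-j\text{ after reaching level }n)\leq\beta^{-j}.
\end{equation}
Let $\ell_i$ be the total clock time spent at $\rho_i$. Let $\chi_i$ be the total number of steps along the edges of the branch at $\rho_i$, so that $S_n=\sum_{i<n}\chi_i$.

\begin{lem}\label{erg}
The sequence $(\ell_i)_{i\geq0}$ is stationary and ergodic, and $\ell_0$ is exponential with mean $\beta/(\beta-1)$.
\end{lem}
\begin{proof}
Give each site $i$ an independent pair $\omega_i$ of Poisson processes, of rates $1$ and $1/\beta$. They run while $Y$ is at $i$ and prompt its upward and downward jumps, the downward prompts at $0$ being ignored. If we delete the time that $Y$ spends below $i$, what remains is the same construction driven by $(\omega_i,\omega_{i+1},\dots)$. Hence $\ell_i$ is a fixed function of this shifted i.i.d.\ sequence, which proves the first claim. Each stay at $0$ is exponential with mean $1$, and is the last with probability $1-1/\beta$. This proves the second.
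\end{proof}

Define
\[g(y)=1-\Er\big[(1-y)^{\xi^*-1}\big],\qquad W(s,\ell)=-\log\big(1-g(h(s,\ell))\big).\]

\begin{lem}\label{laplace}
For $s_0,\dots,s_{n-1}\geq0$,
\[\Eb\Big[\exp\Big(-\sum_{i<n}s_i\chi_i\Big)\,\Big|\,Y\Big]=\exp\Big(-\sum_{i<n}W(s_i,\ell_i)\Big).\]
The function $W(s,\cdot)$ is non-decreasing and concave, and $W(s,0)=0$.
\end{lem}
\begin{proof}
Given the tree and $Y$, each trap $T$ at $\rho_i$ is entered a Poisson number of times with mean $\ell_i$. These numbers and the excursions themselves are independent. The number of steps spent in $T$ therefore has Laplace transform $e^{-\ell_iu_T(s)}$. Averaging over the independent traps $T_1,\dots,T_{\xi^*-1}$ of a branch gives
\[\Er\Big[\exp\Big(-\ell\sum_{j=1}^{\xi^*-1}u_{T_j}(s)\Big)\Big]=\Er\big[(1-h(s,\ell))^{\xi^*-1}\big]=e^{-W(s,\ell)}.\]
The formula follows because distinct branches are independent. The left side of the last display is a Laplace transform in $\ell$, so it is non-increasing and log-convex.
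\end{proof}

The number of buds enters the asymptotics only through the behaviour of $g$ at $0$. In FVIE, $g(y)\sim c_*y$ with $c_*=\Er[\xi^*-1]>0$. In the other regimes, Karamata's Tauberian theorem \cite[Corollary 8.1.7]{bgt} gives $g(y)\sim c_*\Pr(\xi^*>1/y)$ with $c_*=\Gamma(1-\kappa)$. In all cases, then, $g$ varies regularly at $0$ with index $\kappa$, and $ng(y_n/a_n)\to c_*y^\kappa$ whenever $y_n\to y>0$. Corollary \ref{trapcly} now yields
\begin{align}
nW(s/r_n,\ell)&\to c_*G(s,\ell)^\kappa&&\text{as }n\to\infty\text{ admissibly},\label{Wlim}\\
W(1/r_n,1)&\asymp1/n&&\text{over all }n\geq1.\label{Wbnd}
\end{align}

\section{Convergence of the hitting times}\label{conv}
Define
\begin{equation}\label{Phi}
\Phi(s)=c_*\Eb\big[G(s,\ell_0)^\kappa\big].
\end{equation}

\begin{prp}\label{fdd}
In each regime, $\Phi$ is the Laplace exponent of a non-zero subordinator $R$. As $n\to\infty$ admissibly, the finite-dimensional distributions of $(S_{\lfloor nv\rfloor}/r_n)_{v\geq0}$ and of $(\Delta_{\lfloor nv\rfloor}/r_n)_{v\geq0}$ converge to those of $R$.
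\end{prp}
\begin{proof}
Fix $s>0$. By (\ref{concave}) and (\ref{Wlim}), $nW(s/r_n,\ell)\leq C(1+\ell)$ uniformly in $\ell$ and in admissible $n$. Thus $\Phi(s)<\infty$ and $nW(s/r_n,\ell_0)\to c_*G(s,\ell_0)^\kappa$ in $L^1$. By stationarity and the ergodic theorem, for $0\leq v<v'$,
\[\sum_{\lfloor nv\rfloor\leq i<\lfloor nv'\rfloor}W(s/r_n,\ell_i)\to(v'-v)\Phi(s)\qquad\text{in }L^1.\]
For $0=v_0<\dots<v_p$ and $s_1,\dots,s_p>0$, Lemma \ref{laplace} and bounded convergence then give
\[\Eb\Big[\exp\Big(-\sum_{j=1}^ps_j\frac{S_{\lfloor nv_j\rfloor}-S_{\lfloor nv_{j-1}\rfloor}}{r_n}\Big)\Big]\to\prod_{j=1}^pe^{-(v_j-v_{j-1})\Phi(s_j)}.\]
We have $\Phi(s)>0$, and $\Phi(0+)=0$ by dominated convergence. By the continuity theorem, $e^{-v\Phi}$ is the Laplace transform of a probability law for every $v>0$. So $\Phi$ is the exponent of a subordinator, and the claim for $S$ follows.

Write $\Delta_n=J_n+S_n-O_n$, where $O_n$ counts the steps taken after time $\Delta_n$ in the branches at $\rho_0,\dots,\rho_{n-1}$. For $n\geq j$, (\ref{back}) shows that $O_n\leq\chi_{n-j}+\dots+\chi_{n-1}$ with probability at least $1-\beta^{-j}$. This sum is finite, and by Lemmas \ref{erg} and \ref{laplace} its law does not depend on $n$. Hence $(O_n)$ is tight. Since $\Eb[J_n]\leq Cn=o(r_n)$, we obtain $(\Delta_{\lfloor nv\rfloor}-S_{\lfloor nv\rfloor})/r_n\to0$ in probability for each $v$.
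\end{proof}

\begin{proof}[Proof of Theorems \ref{fvie} and \ref{ivie}, and of the $M_1$ convergence in Theorem \ref{ivfe}]
Taking $v=1$ in Proposition \ref{fdd} gives Theorems \ref{fvie} and \ref{ivie}; the limit has Laplace transform $e^{-\Phi}$.

For monotone functions, convergence on a dense set of times containing $0$ implies $M_1$ convergence \cite[Corollary 12.5.1]{wh}. By Skorohod's representation theorem, applied to the values at rational times, the convergence in Proposition \ref{fdd} therefore holds in the $M_1$ topology in all three regimes. In IVFE, Lemma \ref{erg} gives
\[\Phi(s)=\Gamma(1-\kappa)\left(\frac{2s}{1-\beta\mu}\right)^\kappa\Gamma(1+\kappa)\left(\frac\beta{\beta-1}\right)^\kappa=C_{\alpha,\beta,\mu}s^{\alpha-1}.\qedhere\]
\end{proof}

\subsection{The $J_1$ topology}
We now prove the two remaining assertions of Theorem \ref{ivfe}. They are not used elsewhere.

\begin{proof}[Proof that the hitting times are not tight]
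Let $I$ be the first $i\geq1$ for which $\rho_i$ has at least $a_n$ buds, and let $N$ be the number of these buds. Then $\Pr(I\leq n)\to1-e^{-1}$. Given the tree, a stay of $Y$ at $\rho_I$ contains at least $N$ excursions into traps with probability
\[\big(N/(N+1+\beta^{-1})\big)^N\geq e^{-2},\]
independently of the direction of the next jump of $Y$. So, with probability at least $e^{-4}\beta/(\beta+1)^2$, the walk reaches $\rho_I$ and makes at least $N$ excursions, its next two backbone moves are to $\rho_{I+1}$ and back, and it then makes at least $N$ further excursions. On this event both $\Delta_{I+1}-\Delta_I$ and $\Delta_{I+2}-\Delta_{I+1}$ are at least $a_n$. Hence, with probability bounded away from $0$, the rescaled process has two jumps of size at least $1$ at distance $1/n$ within $[0,2]$. This rules out $J_1$ tightness.
\end{proof}

\begin{proof}[Proof that $S$ converges]
Fix $\lambda,M>0$. Consider the probability that $S_{\lfloor n\cdot\rfloor}$ increases by at least $\lambda a_n$ on each of two adjacent subintervals of $[0,M]$ of total length at most $\delta$. By Proposition \ref{fdd} and \cite[Theorem 13.3]{bi}, it suffices to show that this tends to $0$ as $n\to\infty$ and then $\delta\to0$.

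The indices involved lie in one of $O(1/\delta)$ fixed blocks $B$ of $O(\delta n)$ consecutive integers. Given $Y$, the $\chi_i$ are independent. Stopping when the partial sums in $B$ first reach $\lambda a_n$, we see that the conditional probability of two such increments in $B$ is at most
\[\Pb\Big(\sum_{i\in B}\chi_i\geq\lambda a_n\,\Big|\,Y\Big)^2\leq\Big(\frac{1}{1-e^{-\lambda}}\sum_{i\in B}W(1/a_n,\ell_i)\Big)^2\leq\Big(\frac{C}{n}\sum_{i\in B}(1+\ell_i)\Big)^2.\]
Here we used Lemma \ref{laplace}, (\ref{concave}) and (\ref{Wbnd}). The right side has mean $O(\delta^2)$, so the sum over the blocks is $O(\delta)$.
\end{proof}

\section{Tightness}\label{tght}
Theorem \ref{tight} follows from two tail bounds for $\Delta_k$ and a comparison of $|X_m|$ with $K_m=\max\{k:\Delta_k\leq m\}$.

\begin{lem}\label{tails}
For all $k,n\geq1$ we have $\Pb(\Delta_k>r_n)\leq Ck/n$ and $\Pb(\Delta_k\leq r_n)\leq e^{1-ck/n}$.
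\end{lem}
\begin{proof}
Put $s=1/r_n$. By (\ref{concave}) and (\ref{Wbnd}), $c(1\wedge\ell)/n\leq W(s,\ell)\leq C(1+\ell)/n$. Since $\Delta_k\leq J_k+S_k$ and $r_n\geq cn$, Lemma \ref{laplace} gives
\[(1-e^{-1})\Pb(\Delta_k>r_n)\leq\Eb[1-e^{-s\Delta_k}]\leq s\Eb[J_k]+k\Eb[W(s,\ell_0)]\leq Ck/n.\]

Let $\ee_i$ be the length of the first stay of $Y$ at $i$. These lengths are independent and exponential, with rates at most $2$. For $i<k$, the excursions made during this stay end before $\Delta_k$. Counting only these excursions, the proof of Lemma \ref{laplace} gives
\[e^{-1}\Pb(\Delta_k\leq r_n)\leq\Eb[e^{-s\Delta_k}]\leq\prod_{i<k}\Eb\big[e^{-W(s,\ee_i)}\big]\leq e^{-ck/n}.\qedhere\]
\end{proof}

\begin{lem}\label{compare}
Almost surely, $K_m/2\leq|X_m|\leq2K_m$ for all large $m$.
\end{lem}
\begin{proof}
Consider the times $m$ with $K_m=k$. The lower bound can fail at one of them only if $Y$ returns to level $\lfloor k/2\rfloor$ after reaching level $k$. By (\ref{back}) this has probability at most $\beta^{-k/2}$. The upper bound can fail only if a trap at one of $\rho_0,\dots,\rho_k$ has height at least $k$. By (\ref{height}) this has probability at most $(k+1)g(\mu^k)$. Both bounds are summable in $k$, since $g$ varies regularly with positive index. As $K_m\to\infty$, the Borel-Cantelli lemma completes the proof.
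\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}]
For integers $k\geq A\geq1$, Lemma \ref{tails} gives
\[\Pb(\Delta_k>r_{Ak})\leq C/A,\qquad\Pb(\Delta_k\leq r_{\lceil k/A\rceil})\leq e^{1-cA/2}.\]
Since $r$ varies regularly, $(\Delta_k/r_k)$ is tight on $(0,\infty)$. Next, $K_m\geq k$ if and only if $\Delta_k\leq m$, and $r_{b_m}\leq m<r_{b_m+1}$. When $b_m\geq A$ we therefore have
\begin{align*}
\Pb(K_m\geq Ab_m)&\leq\Pb(\Delta_{Ab_m}\leq r_{b_m+1})\leq e^{1-cA/2},\\
\Pb(K_m<b_m/A)&\leq\Pb(\Delta_{\lceil b_m/A\rceil}>r_{b_m})\leq2C/A.
\end{align*}
With Lemma \ref{compare}, this proves that $(|X_m|/b_m)$ is tight on $(0,\infty)$.

Finally, let $\varepsilon\in(0,1)$ and let $k$ run through the powers of $2$. By Lemma \ref{tails} and Borel-Cantelli, almost surely
\[r_{\lceil k^{1-\varepsilon}\rceil}<\Delta_k\leq r_{\lceil k^{1+\varepsilon}\rceil}\]
for all large such $k$. Since $\log r_n/\log n\to1/\nu$ and $\Delta_k$ is increasing, $\log\Delta_k/\log k\to1/\nu$ almost surely along all integers. From $\Delta_{K_m}\leq m<\Delta_{K_m+1}$ we get $\log K_m/\log m\to\nu$, and Lemma \ref{compare} transfers this to $|X_m|$.
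\end{proof}

\section{Supercritical tree}\label{suptree}
Assume the hypotheses of Theorem \ref{super}. We use the Harris decomposition (see \cite[Section 5.7]{lp}). Each backbone vertex $x$ has $D_x\geq1$ children on the backbone and $N_x$ buds. The pairs $(D_x,N_x)$ are independent copies of a pair $(D,N)$ with
\[\Er[y^Dz^N]=\frac{f((1-q)y+qz)-f(qz)}{1-q},\]
so that $0<\Er[N]<\infty$. The traps are independent GW trees with generating function $f(qz)/q$. Their offspring law has mean $f'(q)\in(0,1)$ and an exponential tail. Section \ref{traps} therefore applies to them, with $f'(q)$ in place of $\mu$, $a_n=n$ and $r_n=n^{1/\gamma}$.

Use the clock of Section \ref{branches}, so that $Y$ is now a walk on the backbone tree. Let $J_n$ be the number of jumps it makes to reach level $n$. Let $V_n$ be the set of vertices it visits before then, and $\ell^n_x$ the clock time it spends at $x$ before then. Let $\Fc$ be generated by the backbone, the numbers $N_x$ and $Y$. The proof of Lemma \ref{laplace} gives
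\begin{equation}\label{suplap}
\Eb[e^{-s\Delta_n}\,|\,\Fc]=\exp\Big(-sJ_n-\sum_{x\in V_n}N_xw(s,\ell_x^n)\Big),\qquad w(s,\ell)=-\log(1-h(s,\ell)),
\end{equation}
and $w(s,\cdot)$ is non-decreasing and concave with $w(s,0)=0$. It remains to find a replacement for Lemma \ref{erg}, which we do with the coupling of \cite[Section 2]{bfgh}.

Let $\omega_j=(D_j,N_j,U_j,\ee_j)$, $j\in\Zb$, be i.i.d. Here $(D_j,N_j)$ is a copy of $(D,N)$, $U_j$ is uniform on $[0,1]$, $\ee_j$ is exponential with mean $1$, and these three are independent. We build the backbone together with the successive positions $y_0=\rho,y_1,\dots$ of $Y$. If $y_j$ is new, it receives the pair $(D_j,N_j)$. If $y_j\neq\rho$ has $d$ children on the backbone, then $Y$ waits there for time $\ee_j/(d+\beta^{-1})$. It moves to the parent if $U_j\leq1/(1+\beta d)$, and otherwise uses $U_j$ to choose one of the $d$ children uniformly. At $\rho$ it waits for time $\ee_j/d$ and always chooses a child.

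Let $(z_j)_{j\in\Zb}$ be the walk with $z_0=0$ whose step $z_{j+1}-z_j$ is $-1$ if $U_j\leq1/(1+\beta)$ and $+1$ otherwise. Then
\begin{equation}\label{couple}
|y_{j+1}|-|y_j|\geq z_{j+1}-z_j,\qquad j\geq0.
\end{equation}
In particular, (\ref{back}) still holds.

\begin{lem}\label{lln}
We have
\begin{equation}\label{mean}
\Eb\Big[\sum_{x\in V_n}N_x(1+\ell_x^n)\Big]\leq Cn.
\end{equation}
There is a non-zero measure $\Pi$ on $(0,\infty)$ with $\int(1+\ell)\,\Pi(\d\ell)<\infty$ such that, for each non-decreasing $F\geq0$,
\[\frac1n\sum_{x\in V_n}N_xF(\ell^n_x)\to\int F\,\d\Pi\qquad\text{a.s.}\]
\end{lem}
\begin{proof}
The event that $j<J_n$ and $y_j$ is new depends only on $\omega_0,\dots,\omega_{j-1}$. Hence $\Eb[\sum_{x\in V_n}N_x]\leq\Er[N]\Eb[J_n]\leq Cn$. From any vertex $x$, the chain $Y$ jumps to a child at rate at least $1$. Whatever the tree, it then never returns with probability at least $1-1/\beta$. Given the past at the first visit to $x$, and given $(D_x,N_x)$, the total time at $x$ thus has mean at most $\beta/(\beta-1)$. This proves (\ref{mean}).

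Call $j$ a \emph{cut time} if $z_i<z_j\leq z_k$ whenever $i<j\leq k$. This event has positive probability, so by the ergodic theorem cut times have positive density. If $j\geq1$ is a cut time, (\ref{couple}) shows that $y_j$ is the first vertex visited at its level and that $Y$ never goes below that level again. The subsequent walk, seen from $y_j$, is then a fixed function of $(\omega_k)_{k\geq j}$. Moreover, if $j'$ is the next cut time, the vertices $y_j,\dots,y_{j'-1}$ are visited at no other steps.

For such $j$, put $B_j=|y_{j'}|-|y_j|$ and let $Q_j(F)$ be the sum of $N_xF(\ell^\infty_x)$ over the distinct vertices $x$ of this block, where $\ell_x^\infty$ is the total time at $x$. If $j$ is not a cut time, put $B_j=Q_j(F)=0$. The pair $(B_j,Q_j(F))$ is a fixed function of $(\omega_{j+k})_{k\in\Zb}$, so these pairs form a stationary ergodic sequence for $j\geq1$. Let $j_1<j_2<\dots$ be the positive cut times and $n_i=|y_{j_i}|$. The ergodic theorem for non-negative variables gives, almost surely,
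\[\frac{j_{i+1}}{j_i}\to1,\qquad\frac{n_i}{j_i}\to\Eb[B_1]\in(0,1],\qquad\frac1{j_i}\sum_{x\in V_{n_i}}N_xF(\ell_x^{n_i})\to\Eb[Q_1(F)].\]
The sum in the lemma is non-decreasing in $n$ and $n_{i+1}/n_i\to1$. The stated limit therefore holds with $\Pi(A)=\Eb[Q_1(\ind_A)]/\Eb[B_1]$. This measure is non-zero because $N_1$ is independent of the cut times. Fatou's lemma and (\ref{mean}) give $\int(1+\ell)\,\Pi(\d\ell)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
Fix $s,v>0$ and put $F_k(\ell)=n_kw(s/r_{n_k},\ell)$. By Corollary \ref{trapcly} and (\ref{concave}), these non-decreasing functions converge pointwise to $G(s,\ell)=t\Lambda(st^{-1/\gamma},\ell)$ and are bounded by $C(1+\ell)$. Apply Lemma \ref{lln} to $\inf_{k\geq k_0}F_k$ and $\sup_{k\geq k_0}F_k$, and let $k_0\to\infty$ using dominated convergence. Since $\Eb[J_n]=o(r_n)$, (\ref{suplap}) gives
\[\Eb\big[\exp(-s\Delta_{\lfloor n_kv\rfloor}/r_{n_k})\big]\to\exp\Big(-v\int G(s,\ell)\,\Pi(\d\ell)\Big).\]
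The integral tends to $0$ with $s$, and $v>0$ is arbitrary. As in Proposition \ref{fdd}, the limit is the Laplace transform of an infinitely divisible law.

The proof of Theorem \ref{tight} used only Lemmas \ref{tails} and \ref{compare}, so it suffices to check these with $r_n=n^{1/\gamma}$. Put $s=1/r_n$, so that $w(s,1)\asymp1/n$ by Corollary \ref{trapcly}. The first bound of Lemma \ref{tails} follows from (\ref{suplap}), (\ref{concave}) and (\ref{mean}). For the second, keep in (\ref{suplap}) only the first stay at the first vertex visited on each level. Each index $J_i$ is determined by the earlier $\omega_j$, so the $\omega_{J_i}$ are i.i.d., and
\[\Eb[e^{-s\Delta_k}]\leq\Eb\Big[\exp\Big(-N_0\,w\Big(s,\frac{\ee_0}{D_0+1}\Big)\Big)\Big]^k\leq e^{-ck/n}.\]
In Lemma \ref{compare} the backtracking estimate is unchanged. By (\ref{height}) and (\ref{mean}), the probability that some trap attached to $V_{k+1}$ has height at least $k$ is at most $C(k+1)f'(q)^k$, which is summable.
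\end{proof}

\end{document}
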